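\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof of the forest formulas for inverse restricted Stirling and Lah numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $R\subseteq\N$, consider the three matrices that count partitions of an $n$-set into $k$ sets, cycles or lists with sizes in $R$. Engbers, Galvin and Smyth proved that if $R$ contains $1$ and has no exposed odds, or is obtained by stretching such a set along an arithmetic progression, then the entries of the inverse matrices count certain ``good'' forests, up to an explicit sign. Their proof combines Lagrange inversion with a recursively defined involution.

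We prove the full theorem using neither. Deleting a root gives a linear recurrence for the number of sequences of good trees, and the alternating sum of this recurrence telescopes to the required identity. The method also gives a weighted forest formula for every $R$ containing $1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. For $R\subseteq\N$, write ${n\brace k}_R$, ${n\brack k}_R$ and $L(n,k)_R$ for the numbers of ways to split $[n]$ into an unordered collection of $k$ sets, cycles and lists, respectively, all of whose sizes belong to $R$. Each family forms a lower triangular matrix indexed by $n,k\ge1$. The diagonal entries are all $1$ if $1\in R$, and the first row vanishes otherwise. So the inverses exist exactly when $1\in R$, and we denote their entries by ${n\brace k}^{-1}_R$, ${n\brack k}^{-1}_R$ and $L(n,k)^{-1}_R$. In the classical case $R=\N$, inversion exchanges the two kinds of Stirling numbers and preserves the Lah numbers, apart from a sign $(-1)^{n-k}$.

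Choi, Long, Ng and Smith \cite{CLNS} asked what the numbers ${n\brace k}^{-1}_{[r]}$ count. Engbers, Galvin and Smyth \cite{EGS} answered by writing every inverse entry, for every $R$ containing $1$, as a signed count of forests. Their main theorem removes the cancellation from this count for the following sets.

\begin{defn}
A set $R\subseteq\N$ containing $1$ has \emph{no exposed odds} if $2\in R$ and every odd $r\ge3$ in $R$ has both $r-1$ and $r+1$ in $R$. For $d\ge1$ put $s(r)=d(r-1)+1$ and $R(d)=\{s(r):r\in R\}$.
\end{defn}

For these $R$ and all $d$, the inverse entries belonging to $R(d)$ count a single family of forests, up to sign (Theorem \ref{thm:main} below). The proof in \cite{EGS} passes to a compositional inverse through the exponential Riordan group, expands that inverse over trees by Lagrange inversion, and cancels terms with a recursive algorithm. Most of the work lies in showing that the algorithm is an involution with the right fixed points. We know of no other proof of the full statement. Related work includes a Dyck path argument for the signs of the inverse Lah numbers \cite[Section 5]{EGSv1}, an interpretation by M\"obius functions under a different hypothesis on $R$ \cite{BMRW}, and analogues for reciprocals of exponential series \cite{Gessel,EGSrec}.

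Here we start from the good forests and check directly that they invert the matrix. Only the root of one tree and its left-most child have to be inspected. This yields the recurrence (\ref{eq:rec}), whose alternating sum proves the theorem. The argument treats the three matrices and all $d$ together, and it uses no generating functions and no outside results.

Two of the ingredients have earlier sources. Lemma \ref{lem:delete} is the observation, underlying \cite[Algorithm 5.1]{EGS}, that contracting the edge to a left-most child respects the orderings of the trees. Lemma \ref{lem:criterion} is a combinatorial form of the exponential formula, and it plays the role of \cite[Lemma 4.1]{EGS}. More broadly, verifying an inverse by cancellation among trees is an established idea; see Parker \cite{Parker}, Loday \cite{Loday} and Drake \cite{Drake}. Our contribution is the recurrence that replaces the involution.

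Section \ref{sec:notation} defines the forests and Section \ref{sec:results} states the theorems. The two lemmas are in Section \ref{sec:lemmas}, the proofs are in Section \ref{sec:proofs}, and Section \ref{sec:discussion} considers sets that do have exposed odds. Numbered references to \cite{EGS} follow its arXiv version.

\section{Notation}\label{sec:notation}

A \emph{tree} is rooted, the children of each vertex are ordered from left to right, no vertex has exactly one child, and the leaves carry distinct labels from $\N$. A lone root counts as a leaf. The \emph{degree} $\deg v$ of a vertex $v$ is its number of children, and the \emph{branches} of $v$ are the subtrees rooted at those children. We write $|T|$ for the number of leaves of $T$. A \emph{forest on $P$} is an unordered collection of trees whose label sets partition the finite non-empty set $P\subset\N$. A \emph{sequence on $P$} is such a collection listed in some order.

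\begin{defn}
A sequence $(T_1,\ldots,T_m)$ is \emph{admissible}
\begin{itemize}
\item in the \emph{increasingly ordered} (i.o.) case, if the largest labels of $T_1,\ldots,T_m$ increase;
\item in the \emph{min-first ordered} (m.o.) case, if $T_1$ contains the smallest label in the sequence;
\item in the \emph{linearly ordered} (l.o.) case, always.
\end{itemize}
\end{defn}

We fix one of the three cases, and \emph{from now on require that the branches of every non-leaf vertex form an admissible sequence}. This gives the three kinds of ordered phylogenetic trees of \cite[Definition 2.2]{EGS}. Let $\F(n,k)$ be the set of forests on $[n]$ with $k$ components; a superscript will name the case when needed. Counting edges shows that every forest in $\F(n,k)$ satisfies
\begin{equation}\label{eq:edges}
n-k=\sum_{v\text{ not a leaf}}(\deg v-1).
\end{equation}

Let $M_R(n,k)$ stand for ${n\brace k}_R$, ${n\brack k}_R$ or $L(n,k)_R$ in the i.o., m.o.\ or l.o.\ case, respectively, and let $M^{-1}_R(n,k)$ be the corresponding inverse entry. Any $j$ trees with disjoint label sets have $1$, $(j-1)!$ or $j!$ admissible orders in the three cases. These are the numbers of sets, cycles and lists on $j$ given elements. Therefore
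\begin{equation}\label{eq:M}
\parbox{0.82\textwidth}{$M_R(m,k)$ is the number of ways to arrange the $m$ components of a given forest into an unordered collection of $k$ admissible sequences with lengths in $R$.}
\end{equation}

Now suppose that $1\in R$ and that $R$ has no exposed odds, and fix $d\ge1$. Split $R$ into maximal intervals of consecutive integers. Let $a(R)$ consist of their left endpoints other than $1$, and let $b(R)$ consist of their right endpoints (an unbounded interval has none). The hypothesis on $R$ implies that all members of $a(R)$ and $b(R)$ are even, and that $2\notin a(R)$.

\begin{defn}[{\cite[Definitions 3.2 and 3.3]{EGS}}]\label{def:good}
An edge is \emph{special} if it joins a vertex of degree $s(2)=d+1$ to its left-most child. A vertex $v$ is \emph{left-odd} if the longest path of special edges from $v$ towards the root has an odd number of edges. A tree or forest is \emph{good} if
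\begin{itemize}
\item each left-odd non-leaf has degree $s(b)$ for some $b\in b(R)$, and
\item each other non-leaf has degree $s(2)$, or degree $s(a)$ for some $a\in a(R)$.
\end{itemize}
The set of good forests in $\F(n,k)$ is denoted by $\F^{\rm good}_{R(d)}(n,k)$.
\end{defn}

In \cite{EGS}, left-odd vertices are said to have $s_d(2)$-left-odd ancestry, and good forests are called $R(d)$-good.

\section{Results}\label{sec:results}

The following is the main theorem of \cite{EGS}. It is Theorem 3.9 there, and the case $d=1$ is Theorem 3.8.

\begin{thm}\label{thm:main}
Let $R\subseteq\N$ contain $1$ and have no exposed odds, and let $d,n,k\ge1$. If $d\mid n-k$ then
\begin{align*}
{n\brace k}^{-1}_{R(d)}&=(-1)^{(n-k)/d}\left|\F^{\rm i.o.,good}_{R(d)}(n,k)\right|,\\
{n\brack k}^{-1}_{R(d)}&=(-1)^{(n-k)/d}\left|\F^{\rm m.o.,good}_{R(d)}(n,k)\right|,\\
L(n,k)^{-1}_{R(d)}&=(-1)^{(n-k)/d}\left|\F^{\rm l.o.,good}_{R(d)}(n,k)\right|.
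\end{align*}
If $d\nmid n-k$ then the three entries are $0$ and the three sets are empty.
\end{thm}

The earlier proof builds on the signed formula \cite[Theorem 3.1]{EGS}. Ours does not, but that formula also follows in a few lines.

\begin{thm}\label{thm:signed}
If $1\in R$ then, in each of the three cases,
\[
M_R^{-1}(n,k)=(-1)^{n-k}\sum_F(-1)^{e(F)},
\]
where $F$ runs over the forests in $\F(n,k)$ whose non-leaves all have degree in $R$, and $e(F)$ is the number of edges of $F$.
\end{thm}

Finally, the method gives a formula in the spirit of Gessel's run theorem for words and permutations (\cite[Theorem 5.2]{GesselThesis}; see also \cite{Gessel}). Call a tree or forest \emph{left-flat} if every non-leaf has degree congruent to $1$ modulo $d$ and has a leaf as its left-most child.

\begin{thm}\label{thm:flat}
Let $R\subseteq\N$ contain $1$, let $d\ge1$, and define integers $q_j$ by
\[
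\sum_{j\ge0}q_jz^j=\Bigl(\sum_{r\in R}(-z)^{r-1}\Bigr)^{-1}.
\]
In each of the three cases, $M^{-1}_{R(d)}(n,k)=0$ if $d\nmid n-k$, and otherwise
\[
M^{-1}_{R(d)}(n,k)=(-1)^{(n-k)/d}\sum_F\ \prod_{v\text{ a non-leaf of }F}q_{(\deg v-1)/d},
\]
where $F$ runs over the left-flat forests in $\F(n,k)$.
\end{thm}

\section{Preliminary lemmas}\label{sec:lemmas}

To \emph{open} a sequence whose first tree is not a leaf, replace that tree by the branches of its root, keeping their order.

\begin{lemma}\label{lem:delete}
Let $m\ge1$ and $p\ge2$. Opening is a bijection from the admissible sequences on $P$ of length $m$ whose first root has degree $p$ to the admissible sequences on $P$ of length $m+p-1$.
\end{lemma}

\begin{proof}
Given a sequence $(B_1,\ldots,B_p,T_2,\ldots,T_m)$ on $P$, form $T_1$ by joining $B_1,\ldots,B_p$ to a new root. We must check that the given sequence is admissible if and only if both $(B_1,\ldots,B_p)$ and $(T_1,\ldots,T_m)$ are. In the i.o.\ case, either condition puts the largest label of $T_1$ in $B_p$, and the two conditions are then the same chain of inequalities. In the m.o.\ case, each says that $\min P$ lies in $B_1$. In the l.o.\ case both always hold.
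\end{proof}

Given a weight $w(T)$ for every tree $T$, we weight a forest or sequence by the product of the weights of its trees. We write ${\bf 1}_{\{\cdot\}}$ for an indicator.

\begin{lemma}\label{lem:criterion}
Let $S\subseteq\N$ contain $1$. Suppose that, for every $P$, the admissible sequences on $P$ with length in $S$ have total weight ${\bf 1}_{\{|P|=1\}}$. Then $M_S^{-1}(n,k)$ equals the total weight $W(n,k)$ of $\F(n,k)$.
\end{lemma}

\begin{proof}
By (\ref{eq:M}), $\sum_mW(n,m)M_S(m,k)$ is the total weight of all unordered collections of $k$ admissible sequences, with lengths in $S$, whose label sets partition $[n]$. The collections giving a fixed partition $\{P_1,\ldots,P_k\}$ contribute $\prod_i{\bf 1}_{\{|P_i|=1\}}$. Hence the sum is ${\bf 1}_{\{n=k\}}$, as required.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

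Throughout, $a$ ranges over $a(R)$ and $b$ over $b(R)$.

\medskip\noindent\emph{The top of a good tree.}
The root is not left-odd, and a child is left-odd exactly when the edge to its parent is special and the parent is not left-odd. So if $v$ is not left-odd, the subtree rooted at $v$ has the same left-odd vertices whether it is viewed alone or inside the whole tree. Since $2\notin a(R)$, Definition \ref{def:good} now says that the good trees are those of the following four mutually exclusive types.
\begin{enumerate}
\item[(i)] The tree is a leaf.
\item[(ii)] The root has degree $s(a)$ for some $a$, and its branches are good.
\item[(iii)] The root has degree $s(2)$, its left-most child is a leaf, and its other branches are good.
\item[(iv)] The root has degree $s(2)$, its left-most child has degree $s(b)$ for some $b$, and the branches of that child and the other branches of the root are good.
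\end{enumerate}

\noindent\emph{The recurrence.}
Fix $P$. For $r\ge1$, let $u_r$ be the number of admissible sequences of $s(r)$ good trees on $P$, and let $\ell_r$ be the number of these whose first tree is a leaf. Both vanish when $r>|P|$, and $\ell_1={\bf 1}_{\{|P|=1\}}$.

Sort the sequences counted by $u_r$ according to the type of the first tree. Leave those of type (i) alone, open those of types (ii) and (iii) once, and open those of type (iv) twice. Since $s(r)+s(t)-1=s(r+t-1)$, Lemma \ref{lem:delete} shows that types (i) and (iii) are counted by $\ell_r$ and $\ell_{r+1}$, type (ii) with a given $a$ by $u_{r+a-1}$, and type (iv) with a given $b$ by $u_{r+b}$. Thus
\begin{equation}\label{eq:rec}
u_r-\sum_a u_{r+a-1}-\sum_b u_{r+b}=\ell_r+\ell_{r+1}\qquad(r\ge1).
\end{equation}

\noindent\emph{The alternating sum.}
Multiply (\ref{eq:rec}) by $(-1)^{r-1}$ and sum over $r\ge1$. The right side telescopes to $\ell_1$. On the left, because every $a$ and $b$ is even, the coefficient of $u_t$ is
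\[
(-1)^{t-1}\bigl(1+\#\{a:a\le t\}-\#\{b:b<t\}\bigr).
\]
The expression in parentheses is the number of maximal intervals of $R$ that begin at or before $t$, minus the number that end before $t$. It therefore equals ${\bf 1}_{\{t\in R\}}$, and we obtain
\begin{equation}\label{eq:key}
\sum_{t\in R}(-1)^{t-1}u_t={\bf 1}_{\{|P|=1\}}.
\end{equation}

\noindent\emph{The signs.}
By (\ref{eq:edges}), $k$ good trees with $n$ leaves in all can exist only if $d\mid n-k$. Put $w(T)=(-1)^{(|T|-1)/d}$ if $T$ is good and $w(T)=0$ otherwise, so that such a collection has weight $(-1)^{(n-k)/d}$. In particular, a sequence of $s(t)$ good trees on $P$ exists only if $d$ divides $|P|-1$, and then it has weight $(-1)^{(|P|-1)/d}(-1)^{t-1}$. So (\ref{eq:key}) gives the hypothesis of Lemma \ref{lem:criterion} for $S=R(d)$. The conclusion of that lemma is the theorem. \qed

\begin{ex}
Take $R=[4]$, $d=1$ and $P=[5]$ in the i.o.\ case. Here $a(R)=\emptyset$ and $b(R)=\{4\}$, so degree $4$ is allowed only at left-odd vertices. We have
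\[
(u_1,\ldots,u_5)=(25,50,35,10,1),\qquad(\ell_1,\ldots,\ell_5)=(0,24,26,9,1).
\]
The recurrence reads $u_r-u_{r+4}=\ell_r+\ell_{r+1}$, and (\ref{eq:key}) reads $25-50+35-10=0$.
\end{ex}

\subsection{Proof of Theorem \ref{thm:signed}}

If $T$ has $i$ non-leaves, put $w(T)=(-1)^i$ when all of them have degree in $R$, and $w(T)=0$ otherwise. Consider the admissible sequences on $P$ with non-zero weight and with length in $R$. Opening matches those of length $1$, other than a single leaf, bijectively with those of length at least $2$, and it reverses the sign of the weight. The total weight is therefore ${\bf 1}_{\{|P|=1\}}$, and Lemma \ref{lem:criterion} applies with $S=R$. To finish, note that a forest in $\F(n,k)$ with $i$ non-leaves has $n-k+i$ edges. \qed

\subsection{Proof of Theorem \ref{thm:flat}}

For a left-flat tree $T$, let $q(T)$ be the product of $q_{(\deg v-1)/d}$ over its non-leaves $v$. Now let $u_r$ be the total $q$-weight of the admissible sequences of $s(r)$ left-flat trees on $P$, and let $\ell_r$ be the contribution of those that begin with a leaf. If the first root has degree $dj+1$ with $j\ge1$, opening removes a factor $q_j$ and leaves an arbitrary admissible sequence of $s(r+j)$ left-flat trees that begins with a leaf. As $q_0=1$, this gives $u_r=\sum_{j\ge0}q_j\ell_{r+j}$. By the definition of the $q_j$,
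\[
\sum_{r\in R}(-1)^{r-1}u_r=\sum_{t\ge1}\ell_t\sum_{r\in R,\ r\le t}(-1)^{r-1}q_{t-r}=\ell_1={\bf 1}_{\{|P|=1\}}.
\]
This is (\ref{eq:key}) again. The last paragraph of the proof of Theorem \ref{thm:main} now applies, with $w(T)=(-1)^{(|T|-1)/d}q(T)$ for left-flat $T$ and $w(T)=0$ for all other $T$. \qed

\section{Discussion and an open question}\label{sec:discussion}

Suppose that $q_j\ge0$ for all $j$. Theorem \ref{thm:flat} then expresses each inverse entry, up to sign, as the size of a single set: the left-flat forests in which every non-leaf of degree $dj+1$ receives one of $q_j$ colors. Sets with no exposed odds satisfy this condition \cite[Section 5]{EGSv1}, and \cite[Claim 6.4]{EGS} shows that it forces alternating signs in the Lah case. Theorem \ref{thm:flat} extends that conclusion to both kinds of Stirling numbers.

For example, $R=\{1,2,4,5\}$ has an exposed odd, but
\[
\sum_{r\in R}(-z)^{r-1}=(1-z)(1-z^3),\qquad\text{so}\qquad q_j=\lfloor j/3\rfloor+1.
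\]
It is standard that $M_R^{-1}(n,1)$ is the coefficient of $x^n/n!$ in the compositional inverse of $\sum_mM_R(m,1)x^m/m!$ (see \cite[Chapter 5]{Stanley}). Hence the compositional inverses of
\[
x+\frac{x^2}{2}+\frac{x^4}{24}+\frac{x^5}{120}\qquad\text{and}\qquad x+\frac{x^2}{2}+\frac{x^4}{4}+\frac{x^5}{5}
\]
have alternating coefficients. This was checked for $1200$ terms in \cite[Section 6]{EGS}.

We have not addressed the problem of characterizing the sets $R$ with alternating signs \cite[Question 6.2]{EGS}. Theorem \ref{thm:flat} leaves the following part of the combinatorial problem open.

\begin{question}
Suppose that some $q_j$ is negative, but that $(-1)^{n-k}M_R^{-1}(n,k)\ge0$ for all $n$ and $k$. Can the negative terms in Theorem \ref{thm:flat} be cancelled by an explicit rule?
\end{question}

\begin{thebibliography}{99}

\bibitem{BMRW} B. B\'enyi, M. M\'endez, J. L. Ram\'irez and T. Wakhare, Restricted $r$-Stirling numbers and their combinatorial applications, arXiv:1811.12897 (2018).

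\bibitem{CLNS} J. Y. Choi, L. Long, S.-H. Ng and J. Smith, Reciprocity for multirestricted Stirling numbers, \emph{J. Combin. Theory Ser. A} \textbf{113} (2006), 1050--1060.

\bibitem{Drake} B. Drake, An inversion theorem for labeled trees and some limits of areas under lattice paths, Ph.D. thesis, Brandeis University, 2008.

\bibitem{EGS} J. Engbers, D. Galvin and C. Smyth, Restricted Stirling and Lah number matrices and their inverses, \emph{J. Combin. Theory Ser. A} \textbf{161} (2019), 271--298; arXiv:1610.05803.

\bibitem{EGSv1} J. Engbers, D. Galvin and C. Smyth, Restricted Stirling and Lah numbers and their inverses, arXiv:1610.05803v1 (2016).

\bibitem{EGSrec} J. Engbers, D. Galvin and C. Smyth, Reciprocals of thinned exponential series, arXiv:2303.14057 (2023).

\bibitem{GesselThesis} I. M. Gessel, Generating functions and enumeration of sequences, Ph.D. thesis, Massachusetts Institute of Technology, 1977.

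\bibitem{Gessel} I. M. Gessel, Reciprocals of exponential polynomials and permutation enumeration, arXiv:1807.09290 (2018).

\bibitem{Loday} J.-L. Loday, Inversion of integral series enumerating planar trees, \emph{S\'em. Lothar. Combin.} \textbf{53} (2005), Article B53d.

\bibitem{Parker} S. F. Parker, The combinatorics of functional composition and inversion, Ph.D. thesis, Brandeis University, 1993.

\bibitem{Stanley} R. P. Stanley, \emph{Enumerative Combinatorics, vol.\ 2}, Cambridge University Press, Cambridge, 1999.

\end{thebibliography}
\end{document}
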